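\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\dg}{^{\circ}}

\begin{document}
\title{Constructing the ``reference'' triangle from CP conserving
tree level data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The CKM moduli measured at tree level leave the phase $\delta$
undetermined, so the unitarity triangle has had to be built either from CP
asymmetries or from loop induced meson mixing. We show that neither is
needed. Adding the rates of $B^-\to DK^-$ to their CP conjugates leaves the
neutral $D$ meson in a mixed state, and the degree of mixing measures
$\sin^2\delta$. Published CP averaged observables then give
$|\delta|=72\dg\pm5\dg$, or $108\dg\pm5\dg$ in the second quadrant. A
nonzero phase is not assumed: CP conservation is excluded with
$\Delta\chi^2>28.6$, or $5.3\sigma$, for independent Gaussian errors.
Unitarity and the semileptonic moduli yield
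$|J|=(3.26\pm0.22)\times10^{-5}$ and $|\sin2\beta|=0.737\pm0.035$, or
$0.610\pm0.039$ in the second quadrant. This replaces the range 0.21 to 0.88
of Randhawa and Gupta. The phase is about half as precise as the one obtained
with all CP asymmetries included, but the first quadrant value of
$|\sin2\beta|$ is equally precise.
\end{abstract}

The angle $\gamma$ of the unitarity triangle is now well measured through CP
violation in tree level $B$ decays. The latest LHCb combination and the best
single measurement give
\begin{align}
\gamma&=(63.2^{+2.3}_{-2.2})\dg &&\text{LHCb \cite{comb}},\label{gcomb}\\
\gamma&=(71.3\pm5.0)\dg &&\text{BESIII and LHCb \cite{dalitz}},
\end{align}
both modulo $180\dg$. The time dependent asymmetries in $B^0\to\psi K_S$ and
related decays give \cite{pdg}
\begin{equation}
\sin2\beta=0.709\pm0.011. \label{s2bexp}
\end{equation}
This last number may be affected by new physics in $B^0$--$\bar B^0$ mixing.
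It is therefore compared with a reference triangle \cite{ref}, that is, with
the relation
\begin{equation}
V_{ud}V_{ub}^*+V_{cd}V_{cb}^*+V_{td}V_{tb}^*=0 \label{db}
\end{equation}
constructed from tree level processes only.

Randhawa and Gupta \cite{rg} proposed to obtain this triangle from unitarity
and the moduli in the first two rows of the CKM matrix, using the unitarity
conditions of Ref.~\cite{bl}. Their inputs are both CP conserving and tree
level. Assuming a nonzero phase, they found $\delta=50\dg\pm20\dg$ or
$130\dg\pm20\dg$, and $\sin2\beta=0.21$ to $0.88$. Later determinations have
each given up one of these two properties. The fits to CP conserving
quantities \cite{fits} need the loop induced mass differences $\Delta m_d$
and $\Delta m_s$. The tree level fits, and the evidence for a complex CKM
matrix given by Botella, Branco, Nebot and Rebelo \cite{bbnr}, need the CP
asymmetries behind equation (\ref{gcomb}).

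The strongest result known to us that keeps both properties is Gronau's bound
$\sin^2\gamma\le R_{CP\pm}$ \cite{gronau}, where $R_{CP\pm}$ are charge
averaged $B\to DK$ rate ratios for CP eigenstates of the $D$. Being an upper
bound, it cannot exclude a real CKM matrix. Gronau, Grossman, Shuhmaher,
Soffer and Zupan \cite{untagged} showed that $\gamma$ can be found from
untagged rates. They add $B$ and $\bar B$ rates with the \emph{same} $D$ final
state. Such sums are not CP even, and their expression for $\tan^2\gamma$ is
proportional to the square of a CP asymmetry.

In this note we construct the triangle from observables that are both CP
conserving and tree level. We first explain why the moduli are insufficient.
We then show that CP averaged $B\to DK$ rates fix $\sin^2\gamma$, and apply
this to published data. To our knowledge this is the first two sided
determination of the phase, and the first exclusion of a real CKM matrix, from
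such observables. The rate formulae we start from are the standard ones
\cite{glw,ads,ggsz}.

We use the standard parametrization \cite{pdg}, in which $|V_{us}|$,
$|V_{ub}|$ and $|V_{cb}|$ fix the three mixing angles, and Jarlskog's
invariant is
\begin{equation}
J=s_{12}s_{23}s_{13}c_{12}c_{23}c_{13}^2\sin\delta. \label{J}
\end{equation}
The phase $\delta$, the angle $\gamma$ and the weak phase seen in $B\to DK$
differ by amounts of order $s_{13}s_{23}/s_{12}\simeq0.04\dg$, so we identify
them. In the first two rows, only $|V_{cd}|$ and $|V_{cs}|$ depend on
$\delta$. With the values in Table~1 they obey
\begin{align}
\bigl||V_{cd}|-s_{12}c_{23}\bigr|&\le c_{12}s_{23}s_{13}
 \simeq1.5\times10^{-4},\\
\bigl||V_{cs}|-c_{12}c_{23}\bigr|&\le s_{12}s_{23}s_{13}
 \simeq3.5\times10^{-5}.
\end{align}
The experimental errors are about 26 and 170 times larger. Varying $\delta$
over its whole range changes the $\chi^2$ of these two measurements by less
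than 0.2.

This also explains the range found in Ref.~\cite{rg}. There the sides
$a=|V_{ud}V_{cd}|$, $b=|V_{us}V_{cs}|$ and $c=|V_{ub}V_{cb}|$ are varied
within their errors and are kept when they form a triangle. Since
$b^2=a^2+c^2-2ac\cos\gamma$, the density of $\cos\gamma$ at fixed $a$ and $c$
is proportional to $P(b)/b$, where $P$ is the density of $b$. The allowed
window for $b$ has width $2c\simeq3\times10^{-4}$, while the error on $b$ was
$0.035$. Hence $\cos\gamma$ is almost uniform. In the first quadrant $\gamma$
then has density $\sin\gamma$, with mean $1\,{\rm rad}=57\dg$ and standard
deviation $\sqrt{\pi-3}\,{\rm rad}=22\dg$, whatever the true phase is. This is
close to all three values, $50\dg\pm20\dg$, $60\dg\pm18\dg$ and
$55\dg\pm20\dg$, listed in Ref.~\cite{rg}. Some other CP conserving input is
required.

Consider therefore the decays $B^\mp\to DK^\mp$. All three particles are
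spinless, so there is one amplitude for each charge and each $D$ flavour.
Without assuming any model, write
\begin{equation}
\begin{aligned}
A(B^-\to D^0K^-)&=a_-, & A(B^-\to\bar D^0K^-)&=a_-z_-,\\
A(B^+\to\bar D^0K^+)&=a_+, & A(B^+\to D^0K^+)&=a_+z_+,
\end{aligned}
\end{equation}
with $z_\pm=x_\pm+iy_\pm$. Let $f$ be a final state of the $D$, which may be a
point of a Dalitz plot, and let $\bar f$ be its CP conjugate. Put
$A_f=A(D^0\to f)$ and $\bar A_f=A(\bar D^0\to f)$. We neglect CP violation in
the $D$ decay, and restore $D$ mixing below. The CP even rate is
\begin{align}
\Gamma_f&\equiv\Gamma(B^-\to fK^-)+\Gamma(B^+\to\bar fK^+)\nonumber\\
&=|a_-|^2|A_f+z_-\bar A_f|^2+|a_+|^2|A_f+z_+\bar A_f|^2\nonumber\\
&=N\left[|A_f|^2+w|\bar A_f|^2+2\,{\rm Re}(\zeta A_f^*\bar A_f)\right].
\label{rate}
\end{align}
Here $N=|a_-|^2+|a_+|^2$ and, with $p_\pm=|a_\pm|^2/N$,
\begin{equation}
\zeta\equiv\bar x+i\bar y=p_-z_-+p_+z_+,\qquad
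w=p_-|z_-|^2+p_+|z_+|^2 .
\end{equation}
Thus $1$, $\zeta$, $\zeta^*$ and $w$ are the entries of the unnormalized
density matrix of the CP averaged $D$. Using $p_-+p_+=1$, its determinant is
\begin{equation}
w-|\zeta|^2=p_-p_+\,|z_+-z_-|^2. \label{det}
\end{equation}
If CP is conserved then $z_+=z_-$, the state is pure, and $w=|\zeta|^2$. An
excess of $w$ over $|\zeta|^2$ therefore proves CP violation, whatever the
underlying interactions and the number of generations.

For the tree level CKM amplitudes, $p_\pm=1/2$ and
$z_\pm=re^{i(\delta_B\pm\gamma)}$, where $r$ and $\delta_B$ are hadronic
parameters. Electroweak corrections to this form are negligible \cite{bz}.
Then $\zeta=re^{i\delta_B}\cos\gamma$ and $w=r^2$, so that
\begin{equation}
\sin^2\gamma=1-\frac{|\zeta|^2}{w}. \label{main}
\end{equation}
Both hadronic parameters have dropped out. The ratio $|\zeta|/\sqrt w$ is a
coherence factor of the kind used for multibody decays \cite{gronau,as}, with
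the average over phase space replaced by an average over the two charges.

Equation (\ref{main}) contains all the information on $\gamma$ that these
rates can give. They depend only on $N$, $\zeta$ and $w$, which are unchanged
under $\gamma\to-\gamma$ and under
$(\gamma,\delta_B)\to(180\dg-\gamma,\delta_B+180\dg)$. The first operation
reflects the triangle in its base. The second is the quadrant ambiguity
already present in Ref.~\cite{rg}. From now on we take $0\le\gamma\le180\dg$.

It remains to see which final states determine $\zeta$ and $w$. The rates
(\ref{rate}) are linear in the four real unknowns $N$, $Nw$, $N\bar x$ and
$N\bar y$. They fail to fix them exactly when a nontrivial relation
\begin{equation}
c_0|A_f|^2+c_1|\bar A_f|^2+2\,{\rm Re}(c_2A_f^*\bar A_f)=0,
\end{equation}
with $c_0$ and $c_1$ real, holds for every $f$ used. This says that all the
ratios $\bar A_f/A_f$ lie on one circle or line. Four final states whose
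ratios do not do so are therefore sufficient.

CP eigenstates and flavour states have ratios $\pm1$, $0$ and $\infty$, which
lie on the real line. They fix $w$ and $\bar x$ but leave $\bar y$ free, and
the choice $\bar y^2=w-\bar x^2$ always reproduces them with CP conserved.
Their full content is
\begin{equation}
\sin^2\gamma\le1-\frac{\bar x^2}{w}
=R_{CP\pm}-\frac{(w\pm\bar x)^2}{w},\qquad R_{CP\pm}=1+w\pm2\bar x,
\end{equation}
which includes Gronau's bound. The missing quantity $\bar y$ is supplied by
$D\to K_Sh^+h^-$ $(h=\pi,K)$, where the phase of $\bar A_f/A_f$ varies across
the Dalitz plot.

We now turn to the data, collected in Table~1. We use four CP even
observables. In averaging over the charges we take statistical errors as
independent and systematic errors as fully correlated. The first two
observables come from the Dalitz analysis \cite{dalitz},
\begin{equation}
\bar x=-0.0192\pm0.0074,\qquad \bar y=0.0216\pm0.0103. \label{XY}
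\end{equation}

The third is the ratio $R$ of the charge summed suppressed and favoured
$D\to K\pi$ rates. Ref.~\cite{twobody} quotes the ratio separately for each
charge. Weighting the two values by the favoured rates, which stand as
$0.989:1.011$, undoes this separation and gives $R=0.01744\pm0.00059$. Let
$r_D$ and $\delta_D=180\dg+\phi$ be the amplitude ratio and strong phase in
$D\to K\pi$. We take $\phi=7.6\dg\pm11\dg$ from quantum correlated $D\bar D$
pairs \cite{bes}. Summing equations (1) and (2) of Ref.~\cite{twobody} over
the charges gives
\begin{equation}
RF-m=Q,\qquad
Q\equiv w+r_D^2+2r_D(-\bar x\cos\phi+\bar y\sin\phi), \label{Q}
\end{equation}
where
\begin{align}
F&\simeq1-2r_D(\bar x\cos\phi+\bar y\sin\phi)+0.0006,\\
m&\simeq\tau\left[y_D(r_D\cos\phi-\bar x)-x_D(r_D\sin\phi+\bar y)\right].
\end{align}
The term $m$ and the last term of $F$ describe $D$ mixing, with measured
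parameters $x_D$ and $y_D$. The acceptance coefficient $\tau$ equals 1 for a
uniform decay time acceptance, and we assign $\tau=1.0\pm0.5$. These are small
corrections. At the solution found below, $F=1.003$ and
$m=(4\pm2)\times10^{-4}$, and we hold them at these values. Hence
\begin{equation}
Q=0.01710\pm0.00062. \label{Qexp}
\end{equation}

The fourth observable is the double ratio $R^{CP}$ for $D\to K^+K^-$ and
$\pi^+\pi^-$ \cite{twobody}. It equals $(1+w+2\bar x)/(Fn)$, where $n$ is the
corresponding factor for the normalization mode $B\to D\pi$. The amplitude
ratio in that mode is only about $0.005$, so $|n-1|$ is at most about $0.01$,
and we take $n=1.000\pm0.006$. This gives
\begin{equation}
G\equiv w+2\bar x=-0.047\pm0.015. \label{G}
\end{equation}

Equations (\ref{Q}) and (\ref{Qexp}) imply
$w=0.01367+0.1162\,\bar x-0.0155\,\bar y$. Inserting this in equation
(\ref{G}) gives $\bar x=-0.0285\pm0.0071$, which agrees with equation
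(\ref{XY}). Averaging the two values, we find
\begin{equation}
\begin{gathered}
\bar x=-0.0240\pm0.0051,\qquad \bar y=0.0216\pm0.0103,\\
w=0.01055\pm0.00096,
\end{gathered}
\label{best}
\end{equation}
with $\chi^2=0.83$ for one degree of freedom. Thus $w$ is ten times larger
than $|\zeta|^2=0.00104$. From equation (\ref{main}),
\begin{equation}
|\cos\gamma|=0.314\pm0.084 .
\end{equation}
The error is propagated linearly. It is the quadrature sum of $0.046$ from
$\bar x$, $0.069$ from $\bar y$, $0.009$ from $Q$ and $0.006$ from $\phi$, the
first two including their effect on $w$. The phase is therefore
\begin{equation}
\delta=72\dg\pm5\dg\qquad\text{or}\qquad\delta=108\dg\pm5\dg. \label{delta}
\end{equation}

Linear propagation cannot be trusted as far out as $\sin\gamma=0$, so we test
CP conservation separately, with a bound valid for all parameter values. Put
$u=100\bar x$, $v=100\bar y$ and $W=10^4w$, with $\phi$ in radians. Then
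\begin{multline}
\chi^2=\frac{(u+1.92)^2}{0.74^2}+\frac{(v-2.16)^2}{1.03^2}
+\frac{(g+4.7)^2}{1.5^2}\\
+\frac{(q-171)^2}{6.2^2}+\frac{(\phi-0.1326)^2}{0.192^2},
\label{chi}
\end{multline}
where $g=2u+W/100$ and $q=W+5.86^2+11.72(-u\cos\phi+v\sin\phi)$. By equation
(\ref{det}), CP conservation requires $W=u^2+v^2$.

For any real $t$ and $\mu$ one has $t^2/\sigma^2\ge-2\mu t-\mu^2\sigma^2$. We
apply this to the $g$ term with $\mu=0.6$ and to the $q$ term with
$\mu=0.22$. For $W=u^2+v^2$ the result is
\begin{multline}
\chi^2\ge1.374\,u^2+2(2.306+2.578\cos\phi)\,u\\
+0.4906\,v^2-2(2.036+2.578\sin\phi)\,v\\
+62.95+27.13(\phi-0.1326)^2 .
\end{multline}
Completing the squares in $u$ and $v$ gives $\chi^2\ge h(\phi)$, with
\begin{multline}
h(\phi)=45.79-8.655\cos\phi-21.40\sin\phi\\
-8.713\sin^2\phi+27.13(\phi-0.1326)^2 .
\end{multline}
For every $\phi$,
\begin{equation}
h''(\phi)\ge54.26-\sqrt{8.655^2+21.40^2}-2\times8.713>13 .
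\end{equation}
Since $h(0.53)=29.56$ and $|h'(0.53)|<0.2$, convexity gives
$h\ge29.56-0.2^2/26$ everywhere. Every CP conserving choice of parameters
therefore has
\begin{equation}
\chi^2>29.5,\qquad \Delta\chi^2>28.6, \label{excl}
\end{equation}
the difference being taken from the solution (\ref{best}). The bound is
essentially attained, since $\chi^2=29.6$ at $(u,v,\phi)=(-3.27,6.72,0.53)$.

With the usual conversion for one degree of freedom, equation (\ref{excl})
corresponds to $5.3\sigma$. One can also avoid that asymptotic conversion. For
Gaussian errors, the expression (\ref{chi}) at the true parameters follows a
$\chi^2$ law with five degrees of freedom, and it is never below the minimum
over a hypothesis containing them. The $p$ value of CP conservation is thus at
most $P(\chi^2_5>29.5)<2\times10^{-5}$. In either form, the nonzero phase that
was an assumption in Ref.~\cite{rg} now follows from CP conserving
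observables.

With the phase known, three generation unitarity closes the triangle
(\ref{db}). The side adjacent to $\gamma$ is
\begin{equation}
R_b=\left|\frac{V_{ud}V_{ub}}{V_{cd}V_{cb}}\right|
\simeq\frac{c_{12}}{s_{12}c_{23}}\left|\frac{V_{ub}}{V_{cb}}\right|
=0.404\pm0.024 .
\end{equation}
Writing $R_t^2=1+R_b^2-2R_b\cos\gamma$, the remaining quantities are
\begin{equation}
\tan\beta=\frac{R_b\sin\gamma}{1-R_b\cos\gamma},\qquad
\alpha=180\dg-\beta-\gamma,\qquad
|V_{td}|=R_t\left|\frac{V_{cd}V_{cb}}{V_{tb}}\right| .
\end{equation}
The error on $\beta$ follows from
\begin{equation}
\frac{\partial\beta}{\partial R_b}=\frac{\sin\gamma}{R_t^2},\qquad
\frac{\partial\beta}{\partial\gamma}=\frac{R_b(\cos\gamma-R_b)}{R_t^2}.
\label{der}
\end{equation}
The results are listed in Table~2. In particular,
\begin{align}
|J|&=(3.26\pm0.22)\times10^{-5},\\
|\sin2\beta|&=0.737\pm0.035\quad\text{(first quadrant)},\label{s2b}\\
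|\sin2\beta|&=0.610\pm0.039\quad\text{(second quadrant)}.
\end{align}
Both solutions stay above $0.5$ at two standard deviations, far from the
benchmark value $0.2$ \cite{sw} discussed in Ref.~\cite{rg}. The first agrees
well with equation (\ref{s2bexp}).

We add some remarks on the limits of this analysis. First, the published
$x_\pm$ and $y_\pm$ come from a fit that keeps the two charges apart. We use
only their means. These estimate $\bar x$ and $\bar y$ whether or not CP is
violated, and by equation (\ref{rate}) the same quantities are measurable from
the CP summed Dalitz plot. We have not refitted that plot, and such a refit
need not reproduce equation (\ref{XY}) exactly.

Second, we have treated the five inputs of equation (\ref{chi}) as
independent. If their correlation matrix has largest eigenvalue $\Lambda$, the
$\chi^2$ falls by at most a factor $\Lambda$. For example, it remains above 24
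for $\Lambda\le1.2$. The fixed corrections $F$ and $m$ are not critical.
Evaluating them at the CP conserving minimum shifts $Q$ by $+0.0002$ and $G$
by $-0.003$, and the net effect is to raise the $\chi^2$ slightly.

Third, an unsubtracted incoherent background would also make the $D$ state
look mixed. For our value of $\zeta$, CP conservation predicts $Q=0.0076$, so
such a background would have to make up more than half of the suppressed
$K\pi$ signal. An overall production or detection asymmetry $A$ is harmless,
since it only multiplies equation (\ref{det}) by $1-A^2$.

Fourth, the error in equation (\ref{s2b}) is dominated by $|V_{ub}/V_{cb}|$.
The exclusive averages \cite{hflav}, $|V_{ub}|=(3.43\pm0.12)\times10^{-3}$ and
$|V_{cb}|=(39.77\pm0.46)\times10^{-3}$ with correlation $0.24$, would give
$|\sin2\beta|=0.694\pm0.020$ or $0.58\pm0.03$.

The result can be checked against the CP odd data that we have left out.
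Equations (\ref{det}) and (\ref{best}) predict
\begin{equation}
\tfrac12|z_+-z_-|=\sqrt{w-|\zeta|^2}=0.098\pm0.007 ,
\end{equation}
and the charge differences in Table~1 give $0.090\pm0.008$. The CP averaged
rates thus correctly predict the size of the observed CP violation.

We may also compare with the full tree level construction. Our error on
$\gamma$ is about twice that of equation (\ref{gcomb}), which uses the CP
asymmetries and many more decay modes, so we do not improve on that precision.
This hardly matters for $\beta$, because the second derivative in equation
(\ref{der}) is only $-0.04$ for our first solution. With the same moduli,
equation (\ref{gcomb}) gives $\sin2\beta=0.738\pm0.036$, to be compared with
equation (\ref{s2b}). The full construction also has two solutions for
$|\sin2\beta|$, because it fixes $\gamma$ only modulo $180\dg$.

In summary, the reference triangle can be constructed, up to its orientation
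and a quadrant ambiguity, without any CP asymmetry and without $B$ or $K$
mixing. The moduli alone do not achieve this, but the purity of the CP averaged
$D$ state in $B\to DK$ does. Present data give $\delta=72\dg\pm5\dg$ or
$108\dg\pm5\dg$, and exclude a real CKM matrix at the level of equation
(\ref{excl}). For the first solution, unitarity predicts
$|\sin2\beta|=0.737\pm0.035$, with no loss of precision relative to the
construction based on CP asymmetries.

\newpage

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|}\hline
Quantity & Value & Ref.\\ \hline
$x_-$ & $(5.84\pm0.98\pm0.20)\times10^{-2}$ & \cite{dalitz}\\
$x_+$ & $(-9.68\pm1.02\pm0.26)\times10^{-2}$ & \cite{dalitz}\\
$y_-$ & $(6.74\pm1.39\pm0.25)\times10^{-2}$ & \cite{dalitz}\\
$y_+$ & $(-2.42\pm1.40\pm0.31)\times10^{-2}$ & \cite{dalitz}\\
$R^{\pi K}_{K^-}$ & $0.0095\pm0.0005\pm0.0003$ & \cite{twobody}\\
$R^{\pi K}_{K^+}$ & $0.0252\pm0.0008\pm0.0004$ & \cite{twobody}\\
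$R^{CP}$ & $0.950\pm0.009\pm0.010$ & \cite{twobody}\\ \hline
$\delta_D$ & $(187.6^{+8.9\,+5.4}_{-9.7\,-6.4})\dg$ & \cite{bes}\\
$r_D$ & $0.0586$ & \cite{rd}\\
$x_D,\ y_D$ & $4.2\times10^{-3},\ 6.18\times10^{-3}$ & \cite{comb}\\ \hline
$|V_{us}|$ & $0.22431\pm0.00085$ & \cite{pdg}\\
$|V_{ub}|$ & $(3.82\pm0.20)\times10^{-3}$ & \cite{pdg}\\
$|V_{cb}|$ & $(41.1\pm1.2)\times10^{-3}$ & \cite{pdg}\\
$|V_{cd}|$ & $0.221\pm0.004$ & \cite{pdg}\\
$|V_{cs}|$ & $0.975\pm0.006$ & \cite{pdg}\\ \hline
\end{tabular}
\caption{Published inputs. Where two errors are shown, they are statistical
and systematic. The charge separated entries enter the determination only
through their CP averages. The errors on $r_D$, $x_D$ and $y_D$ are negligible
here.}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
 & Ref.~\cite{rg} & First quadrant & Second quadrant\\ \hline
$J\times10^5$ & $2.59\pm0.79$ & $3.26\pm0.22$ & $3.26\pm0.22$\\
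$\delta\simeq\gamma$ & $50\dg\pm20\dg$, $130\dg\pm20\dg$
 & $72\dg\pm5\dg$ & $108\dg\pm5\dg$\\
$\alpha$ & $19\dg$ to $139\dg$ & $85\dg\pm5\dg$ & $53\dg\pm4\dg$\\
$\beta$ & $6\dg$ to $31\dg$ & $23.7\dg\pm1.5\dg$ & $18.8\dg\pm1.4\dg$\\
$\sin2\beta$ & $0.21$ to $0.88$ & $0.737\pm0.035$ & $0.610\pm0.039$\\
$|V_{td}|\times10^3$ & $4.6$ to $13.4$ & $8.8\pm0.4$ & $11.0\pm0.4$\\ \hline
\end{tabular}
\caption{The reference triangle from CP conserving tree level observables, for
the orientation $J>0$. The mirror images are equally allowed.}
\end{table}

\end{document}
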